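# Bottom-quark fusion in $HW^+W^-$ production with a $b$-jet veto at NLO+NLL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottom-quark fusion has been reported to raise the $HW^+W^-$ cross section by 18% at a 100 TeV collider. The existing next-to-leading order (NLO) QCD calculations model a $b$-jet veto by discarding the gluon-initiated channels. This prescription has no veto threshold, and it leaves a scale dependence of 20–25%. We derive the cross section for an actual veto. Up to power corrections, the NLO result is the known quark-channel coefficient function convoluted with two vetoed bottom distributions, which we give analytically. Under the usual assumption on spectator interactions, these distributions evolve with the non-singlet kernel to all orders. This resums the veto logarithms at next-to-leading logarithmic (NLL) accuracy, up to terms suppressed by $1/N_c$. For a threshold of 30 GeV, the second Mellin moment of the cross section at $M_{HWW}=600$ GeV is 0.24 times the one given by the earlier prescription. The ratio stays below 0.36 for any parton densities and any invariant mass. We estimate that the $+18\%$ correction becomes about $+4\%$.

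## 1. Introduction

The production of a Higgs boson together with two weak bosons probes the gauge and Yukawa couplings of the Higgs boson in a single process. The light-quark channels are known at NLO in QCD and have been matched to parton showers [1–3]. The loop-induced gluon fusion channel is known at lowest order [1,4,5].

Baglio [4] showed that $b\bar b\to HW^+W^-$ is enhanced by top-quark exchange. He found a correction to the leading order (LO) cross section of $+3\%$ at the Large Hadron Collider (LHC) and of $+18\%$ at the 100 TeV Future Circular Collider (FCC-hh). Agrawal and Das [6] later added the bottom Yukawa coupling and the $W$ polarisations.

At NLO the channel $gb\to HW^+W^-b$ contains a resonant top quark. Following the treatment of $W$ pairs in Ref. [7], both calculations omit this channel and interpret the omission as a fully efficient $b$-jet veto. However, the proton has no net bottom number, so each bottom quark that annihilates leaves a *companion* [8] in the final state. A bottom parton distribution function (PDF) at scale $\mu_F$ includes companions with transverse momenta up to about $\mu_F$. Most of the events counted by the prescription would therefore fail a real veto.

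Vetoes on $b$ jets have been studied at fixed order for other processes. Campbell and Tramontano [9] used one to separate $Wt$ from $t\bar t$ production. They argued that $\mu_F$ should be set near the veto threshold, which is the earlier idea closest to this work. Harlander and Wiesemann [10] computed $b$-tagged rates for $b\bar b\to H$ through NNLO. Resummations exist for a veto on all jets [11,12], but we know of none for a veto on $b$ jets alone.

In this Letter we obtain the missing gluon channels in closed form and resum the veto logarithms. The main tool is a bottom distribution with a condition on the companion, which is a fracture function in the sense of Ref. [13]. Section 2 contains the derivation, Section 3 the consequences for the LHC and the FCC-hh, and Section 4 the conclusion.

## 2. Description of the calculation

Jets are defined with an inclusive algorithm of the $k_t$ family, and a jet is tagged if it contains a $b$ or $\bar b$ quark. An event is rejected if it has a tagged jet with transverse momentum above $p$, at any rapidity. As in Refs. [4,6], the tagging is taken to be fully efficient. We write

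$$Q=M_{HWW},\qquad a=\frac{\alpha_s}{2\pi},\qquad \bar z=1-z,\qquad L=\ln\frac Qp ,$$

and assume $m_b\ll p\ll m_t$. All internal lines of the Born amplitude are off shell by an amount of order $m_t^2$ or more. We consider observables built from the boson momenta that are insensitive to a recoil of order $p$.

Let $d\hat\sigma_{b\bar b}$ be the $\overline{\rm MS}$ partonic cross section of the quark channel through NLO. It contains the Born term, the virtual correction and gluon emission, and it is the quantity computed in Ref. [4]. Our result is

$$d\sigma_{\rm veto}=\int dx_1dx_2\,B(x_1,\mu_F)\,B(x_2,\mu_F)\,\big[d\hat\sigma_{b\bar b}+d\hat\sigma_{\bar bb}\big](\mu_F),\tag{1}$$

$$B(\mu_F)=U(\mu_F,\mu_v)\otimes\big[\,b(\mu_v)+a(\mu_v)\,I(\mu_v)\otimes g(\mu_v)\big],\tag{2}$$

$$I(z,\mu)=T_R\Big[(z^2+\bar z^2)\ln\frac{p^2}{\mu^2}+2z\bar z\Big].\tag{3}$$

Here $b$ and $g$ are the ordinary five-flavour PDFs, $T_R=1/2$, and $\mu_v\sim p$ is a matching scale. The operator $U$ is the two-loop **non-singlet** evolution operator. The prescription of Ref. [4] is Eq. (1) with $b$ in place of $B$.

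Up to corrections of order $p^2/m_t^2$ (times logarithms) and $m_b^2/p^2$, these equations have the following accuracy.

* They reproduce the complete top-free NLO cross section at full colour (Section 2.1).
* They resum the leading logarithms (LL) $(\alpha_sL)^n$ and the NLL terms $\alpha_s(\alpha_sL)^n$ that arise from vetoing the companions (Section 2.2).
* They omit the veto on additional $b\bar b$ pairs. This effect starts at relative order $\alpha_s^2$ and is suppressed by $1/N_c$ (Section 2.3).

### 2.1 The vetoed cross section at NLO

The process $b\bar b\to HW^+W^-(g)$ has no bottom quark in the final state, so the veto leaves it unchanged. In $g\bar b\to HW^+W^-\bar b$ and its conjugate, the veto restricts the transverse momentum of the outgoing quark to $k<p$.

The only singularity in this region is the initial-state splitting $g\to b(z)+\bar b(\bar z)$. In $4-2\epsilon$ dimensions it multiplies the Born cross section by

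$$aT_R\,dz\,\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}\int_0^{p^2}\frac{dk^2}{(k^2)^{1+\epsilon}}\Big[1-\frac{2z\bar z}{1-\epsilon}\Big]
=a\,dz\Big[-\frac{P_{bg}(z)}{\epsilon}+I(z,\mu)+O(\epsilon)\Big],\tag{4}$$

where $P_{bg}=T_R(z^2+\bar z^2)$. The $\overline{\rm MS}$ counterterm removes the pole. The two gluon channels therefore amount to the replacement

$$b(\mu_F)\to b(\mu_F)+a\,I(\mu_F)\otimes g(\mu_F)\tag{5}$$

on each leg in turn. This is the first-order expansion of Eq. (2). The kernel $I$ also appears in the quark beam function for an ordinary jet veto [12].

Terms in the squared amplitude of order $1/k$ are odd under $\vec k\to-\vec k$ and vanish on azimuthal integration. Terms of order $k^0$ give $O(p^2)$. A soft wide-angle antiquark needs no separate treatment. Its only singular attachment is to the incoming gluon, which gives the measure $d\bar z\,dk^2/k^2$ already present in Eq. (4).

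**Top resonance.** The resonant diagrams are regular at $k=0$. Let $D=(p_W+p_b)^2-m_t^2$. As a distribution in $z$,

$$\frac1{D^2+m_t^2\Gamma_t^2}=\frac{\pi}{m_t\Gamma_t}\,\delta(D)+{\rm f.p.}\,\frac1{D^2}+O(\Gamma_t),\tag{6}$$

where f.p. denotes the finite part. The first term is on-shell $HWt$ production in which the decay quark passes the veto. It scales as $p^2/(m_t\Gamma_t)$, which need not be small, and it belongs to the top-quark samples. As in Ref. [14], we define the top-free cross section as the term of order $\Gamma_t^0$.

The second term in Eq. (6) is integrated over a transverse area $\pi p^2$ and is a power correction. The interference with the collinear amplitude starts at order $1/k$, so it too is $O(p^2)$ after azimuthal integration. Removing the resonant diagrams and subtracting their on-shell part thus give the same leading-power result, Eq. (5).

**Check with a massive bottom quark.** The splitting probability for a massive quark is [15,16]

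$$aT_R\,dz\,dk^2\;\frac{(z^2+\bar z^2)k^2+m_b^2}{(k^2+m_b^2)^2}.$$

Integrating it over $k<p$ gives

$$aT_R\,dz\Big[(z^2+\bar z^2)\ln\Big(1+\frac{p^2}{m_b^2}\Big)+\frac{2z\bar z\,p^2}{p^2+m_b^2}\Big].\tag{7}$$

If we subtract the first-order bottom PDF, $aP_{bg}\ln(\mu^2/m_b^2)\,dz$, and let $m_b\to0$, we recover Eq. (3) including its constant. For $p\to0$, Eq. (7) vanishes as $p^2$. A veto on *all* bottom quarks therefore sets bottom-quark fusion to zero.

### 2.2 Factorisation and resummation

In a cut diagram of this channel, the electroweak bosons of the amplitude and of its conjugate attach to one third-generation quark loop. We call it the primary line. It crosses the cut at the two companions.

Any further final-state bottom quarks are called secondary. They come either from another loop, at the cost of $1/N_c$, or from identical-quark interference, at the cost of $1/N_c^2$. In this subsection we apply the veto to the companions, sum inclusively over the other loops and neglect that interference.

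**Leading regions.** The veto changes no propagator, so we can use the power counting for Drell–Yan production [17]. A leading region has a hard subgraph, two beam subgraphs, possible final-state jets and a soft subgraph. One physically polarised parton joins each beam subgraph to the hard one, and only gluons attach to the soft subgraph.

In the amplitude, the primary line passes through the hard subgraph and leaves it at two ends. If one end enters a final-state jet, that jet is hard and tagged, and the event is rejected. One end must therefore enter each beam subgraph. The hard process is then $b\bar b$ annihilation with no restriction on additional radiation, and each beam subgraph contains one companion.

**The measurement.** An accepted companion has an energy of order $Q$, and hence a rapidity $|y|\gtrsim L$. It can be clustered only with partons of its own beam subgraph. The veto thus factorises as $\Theta_1\Theta_2$, with one factor for each beam.

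Wide-angle soft gluons are not measured. They are collected into Wilson lines by the usual Ward identities, and their unrestricted sum equals one by unitarity. The companion veto consequently produces no Sudakov double logarithms.

At this step we assume that Glauber exchanges between spectators do not contribute at NLL. The same assumption is made in jet-veto resummation [11,12], and its possible failure at higher orders is discussed in Refs. [18,19]. The NLO result of Section 2.1 does not depend on it.

We arrive at Eq. (1), with

$$B(x)=\int\frac{d\xi^-}{4\pi}e^{-ixP^+\xi^-}\sum_X\Theta(X)\,\langle P|\bar\chi_b(\xi^-)|X\rangle\,\gamma^+\langle X|\chi_b(0)|P\rangle .\tag{8}$$

Here $\chi_b$ is the bottom field with its collinear Wilson line. Setting $\Theta=1$ gives the ordinary PDF.

**Evolution.** An ultraviolet subgraph of Eq. (8) contains the operator and has large transverse momenta. Two partons join it to the rest of the graph. There are two possibilities.

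1. The primary line closes inside the subgraph. The companion then has a large transverse momentum, so $\Theta=0$ and there is no divergence. This case comprises all mixing with gluons and all pure-singlet mixing.
2. The primary line runs through the subgraph, and the companion lies outside it. Partons with large transverse momentum at fixed plus momentum are far from the companion in rapidity. Hence $\Theta$ does not depend on them, and the divergence equals that of the inclusive operator.

The graphs of the second kind are those that renormalise a non-singlet distribution. Therefore

$$\frac{dB}{d\ln\mu^2}=P_{\rm ns}\otimes B .\tag{9}$$

The ordinary PDF instead obeys

$$\frac{db}{d\ln\mu^2}=P_{\rm ns}\otimes b+J,\qquad J=P_{bg}^{\rm full}\otimes g+P_{b\Sigma}\otimes\Sigma ,\tag{10}$$

where $\Sigma$ is the quark singlet, $P_{b\Sigma}$ is the pure-singlet kernel and $P_{bg}^{\rm full}=aP_{bg}+O(a^2)$. For $P_{\rm ns}$ we use the standard kernel $P_{\rm ns}^+$. The veto affects it only through the identical-quark terms neglected above.

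The coefficient function $d\hat\sigma_{b\bar b}$ has only non-singlet collinear subtractions. Its $\mu_F$ dependence therefore cancels against Eq. (9). It cannot cancel the source $J$ in Eq. (10), which is why the earlier prescription depends on $\mu_F$ at first order in $\alpha_s$.

**Matching.** A companion with $k\ll p$ always passes the veto, since it is too far forward to be clustered with a parton above threshold. Thus $B$ has the same infrared singularities as $b$, and it can be matched onto the ordinary PDFs at $\mu_v\sim p$ without large logarithms.

At one loop the transition $b\to b+g$ emits no companion and gives no correction. The transition $g\to b+\bar b$ gives Eq. (4). Solving Eq. (9) with this boundary condition yields Eq. (2). One-loop matching, two-loop evolution and the NLO coefficient function at $\mu_F\sim Q$ together give NLO+NLL accuracy.

### 2.3 Secondary pairs and imperfect tagging

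The leading logarithms from secondary pairs arise when a soft gluon jet with $k>p$ contains a $b\bar b$ pair. The density of soft gluons is $(4C_F\alpha_s/\pi)\ln(Q/k)\,dk/k$. At lowest order, each contains a pair with probability $(\alpha_sT_R/3\pi)\ln(k^2/m_b^2)$ [20]. With $\ell=\ln(p/m_b)$, the fraction of events lost is

$$\frac{8C_FT_R\alpha_s^2}{3\pi^2}\int_0^Ldu\,(L-u)(\ell+u)=\frac49\,C_FT_R\Big(\frac{\alpha_s}{\pi}\Big)^2L^2(L+3\ell).\tag{11}$$

This term has more logarithms than those resummed above, but its coefficient is small. It amounts to 4% for $Q=600$ GeV, $p=30$ GeV and $\alpha_s=0.13$. It is also the same for light-quark annihilation at equal $Q$, so it cancels in the ratio of the two vetoed channels.

A tagging efficiency $\varepsilon<1$ gives the weight $\prod_i(1-\varepsilon+\varepsilon\Theta_i)$. At LL this replaces $B$ by $\varepsilon B+(1-\varepsilon)b$. Beyond LL, hard untagged companions require a resonance subtraction.

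Tagging may also be limited to rapidities $|y|<y_c$. At collider energy $\sqrt s$ the companion has $ke^{y}=x\sqrt s\,\bar z/z$. In Eq. (3) one then replaces $p$ by $\max(p,\,x\sqrt s\,e^{-y_c}\bar z/z)$, provided this remains well below $m_t$. Both limitations weaken the veto. The numbers below refer to the ideal tagging assumed in Refs. [4,6].

## 3. Numerical results at the LHC and at the FCC

All new numbers in this section are hand evaluations of the formulae shown. No Monte Carlo integration has been performed. We use five flavours, $\alpha_s(M_Z)=0.118$ and $\mu_F=Q$, and we set $b=0$ at $\mu=m_b=4.75$ GeV. The coupling runs as $da/d\ln\mu^2=-\frac{23}6a^2-\frac{29}3a^3$.

### 3.1 Differential distributions

At LL, Eqs. (2) and (10) give

$$B(Q)=\int_{m_b^2}^{p^2}\frac{dk^2}{k^2}\,U(Q,k)\otimes J(k),\tag{12}$$

and $b(Q)$ is the same integral extended to $Q^2$. The integrand is positive. Each Born configuration is thus multiplied by $B(x_1)B(x_2)/[b(x_1)b(x_2)]$, a number between zero and one. This factor does not depend on the $W$ polarisations or on the Higgs couplings.

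For the invariant-mass distribution, take moments $\int d\tau\,\tau^{N-1}\,s\,d\sigma/dQ^2$ at fixed $Q$, with $\tau=Q^2/s$. The convolutions become products, and the coefficient function cancels in the ratio $R_N$ of Eq. (1) to the earlier prescription:

$$R_N(Q)=\Big[\frac{B_N(Q)}{b_N(Q)}\Big]^2,\qquad \frac{d\ln R_N}{d\ln Q^2}=-\frac{2J_N}{b_N}.\tag{13}$$

The suppression therefore grows with the invariant mass.

**A bound for arbitrary PDFs.** At LL define $t(\mu)=\frac6{23}\ln[\alpha_s(m_b)/\alpha_s(\mu)]$. Let $\gamma^{(0)}_{ij}$ be the moments of the one-loop kernels, and put $\phi(t)=e^{-\gamma^{(0)}_{qq}t}g_N(t)$. Equation (12) and the gluon evolution equation give

$$\sqrt{R_N}=\frac{\int_0^{t(p)}\phi\,dt}{\int_0^{t(Q)}\phi\,dt},\qquad
\omega\equiv\frac{d\ln\phi}{dt}=\gamma^{(0)}_{gg}-\gamma^{(0)}_{qq}+\gamma^{(0)}_{gq}\,\frac{\Sigma_N}{g_N}.\tag{14}$$

For $N>1$ we have $\gamma^{(0)}_{gq}>0$. In terms of the harmonic sum $S_1$,

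$$\gamma^{(0)}_{gg}-\gamma^{(0)}_{qq}=\frac{14N+22}{3N(N^2-1)}+\frac6{(N+1)(N+2)}-\frac{10}3S_1(N)+\frac{11}6 .\tag{15}$$

Each $N$-dependent term decreases with $N$, and the sum equals $1/9$ at $N=2$. For $1<N\le2$ and non-negative PDFs, $\phi$ is therefore increasing. Its mean over the shorter interval is the smaller one, so at LL

$$R_N\le\left[\frac{\ln[\alpha_s(m_b)/\alpha_s(p)]}{\ln[\alpha_s(m_b)/\alpha_s(Q)]}\right]^2 .\tag{16}$$

For $p=30$ GeV the right-hand side is 0.30 at the production threshold $Q=286$ GeV, and it is smaller above threshold.

**The second moment at NLL.** At $N=2$ the momentum sum rule gives $g=1-\Sigma$. The anomalous dimensions [21] are, in our normalisation,

$$\gamma_{\rm ns}=-\frac{16}9a-\frac{1976}{243}a^2,\qquad\gamma_{bg}=\frac a6+\frac{611}{648}a^2,\qquad\gamma_{b\Sigma}=\frac{20}{81}a^2 .\tag{17}$$

The singlet obeys $d\Sigma/d\ln\mu^2=\gamma_{\rm ns}\Sigma+10J$. Define

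$$E(\mu)=\exp\int_{m_b^2}^{\mu^2}\frac{dk^2}{k^2}\gamma_{\rm ns},\qquad\Lambda(\mu)=\int_{m_b^2}^{\mu^2}\frac{dk^2}{k^2}\Big(\frac{31}9a+15.09\,a^2\Big).$$

With $\Sigma_0=\Sigma(m_b)$, the solution is

$$\Sigma(\mu)=\frac{15}{31}+\Big(\Sigma_0-\frac{15}{31}\Big)e^{-\Lambda(\mu)}+2.127\int_{m_b^2}^{\mu^2}\frac{dk^2}{k^2}\,a^2(k)\,e^{\Lambda(k)-\Lambda(\mu)} .\tag{18}$$

The combination $b-\Sigma/10$ evolves as a non-singlet, so $b=(\Sigma-E\,\Sigma_0)/10$. Equations (2), (3) and (13) then give

$$R_2=\left\{\frac{E(Q)}{E(\mu_v)}\;\frac{b(\mu_v)+a(\mu_v)\,g(\mu_v)\big[\frac16\ln\frac{p^2}{\mu_v^2}+\frac1{12}\big]}{b(Q)}\right\}^2 .\tag{19}$$

The only hadronic input is $\Sigma_0$. We take $\Sigma_0=0.56$, which corresponds to a typical gluon momentum fraction of 0.44. Table 1 lists the ingredients and Table 2 the result.

**Table 1.** Second moments entering Eq. (19).

| $\mu$ [GeV] | $\alpha_s$ | $E$ | $\Sigma$ | $10^3\,b$ |
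|---|---|---|---|---|
| 4.75 | 0.2154 | 1 | 0.5600 | 0 |
| 15 | 0.1626 | 0.8712 | 0.5460 | 5.81 |
| 20 | 0.1533 | 0.8466 | 0.5434 | 6.93 |
| 30 | 0.1419 | 0.8155 | 0.5402 | 8.35 |
| 50 | 0.1298 | 0.7811 | 0.5367 | 9.93 |
| 60 | 0.1260 | 0.7699 | 0.5355 | 10.44 |
| 300 | 0.1001 | 0.6894 | 0.5276 | 14.15 |
| 600 | 0.0920 | 0.6622 | 0.5250 | 15.41 |
| 1200 | 0.0851 | 0.6382 | 0.5227 | 16.53 |

**Table 2.** The ratio $R_2$ at NLO+NLL, for $\mu_v=p$.

| $p$ [GeV] | $Q=300$ GeV | $Q=600$ GeV | $Q=1200$ GeV |
|---|---|---|---|
| 20 | 0.20 | 0.16 | 0.13 |
| 30 | 0.30 | 0.24 | 0.19 |
| 50 | 0.45 | 0.35 | 0.28 |

For $p=30$ GeV and $Q=600$ GeV, varying $\mu_v$ by a factor of two changes $R_2$ by $+8\%/-7\%$. Varying $\Sigma_0$ by $\pm0.05$ changes it by $\mp3\%$.

The quantity $\sqrt{R_2}$ is a ratio of two linear functions of $\Sigma_0$. It is therefore monotonic, and it is largest at $\Sigma_0=0$. At threshold this gives $R_2=0.36$ for $p=30$ GeV. By Eq. (13), Eq. (19) with $\mu_v=p=30$ GeV stays below this value for every $Q$ and every $0\le\Sigma_0\le1$.

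The resummation also matters when compared with a fixed-order calculation at $\mu_F=p$. Evolution from 30 to 600 GeV multiplies the cross section by $[E(Q)/E(p)]^2=0.66$. Expanding the exponential to first order would give 0.58.

### 3.2 Total cross sections and their uncertainties

A cross section dominated by moments near $N$ grows as $s^{N-1}$. Ref. [4] gives $\sigma^{b\bar b}=0.236$, $0.293$, $2.63$ and $24.5$ fb at 13, 14, 33 and 100 TeV. The three intervals yield $N=2.46$, $2.28$ and $2.01$. The second moment is thus representative at high energies, and $N$ lies somewhat below 2 at the FCC-hh. The mass spectrum peaks near 500 GeV [6], and we take $Q=600$ GeV as a typical value.

These choices can be tested against published results. The coefficient function scales as $E^{-2}(\mu_F)$ up to higher orders, so the earlier prescription scales as $(b/E)^2$. For a variation of $\mu_F$ by a factor of two around 600 GeV, Table 1 predicts

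$$\frac{\delta\sigma}{\sigma}=+24\%\,/\,-22\% .\tag{20}$$

Ref. [4] reports $+24\%/-19\%$ at 33 TeV and $+27\%/-20\%$ at 100 TeV, mostly from $\mu_F$. The uncancelled source $J$ thus accounts for that uncertainty, with no fitted parameter. It is absent from Eq. (1), whose $\mu_F$ dependence is of order $\alpha_s^2$.

To pass from moments to a fixed collider energy we need the dependence on $N$. For constant $\omega$, Eq. (14) gives

$$\sqrt{R_N}=\frac{e^{\omega t(p)}-1}{e^{\omega t(Q)}-1}.$$

At $N=2$ one has $\omega\simeq2.2$. A shift of $\omega$ by $\pm2$ changes $R_N$ by about $\mp22\%$. This covers $1.85\lesssim N\lesssim2.5$ if $\Sigma_N/g_N$ rises from about 1 to about 2 over that range, as is typical for the proton.

We add this variation in quadrature to the range $300<Q<1200$ GeV and to the variation of $\mu_v$. The resulting estimate is $R=0.24\pm0.09$ for $p=30$ GeV, and Table 3 applies it to the cross sections of Ref. [4]. The error mostly reflects the use of a single $N$ and a single $Q$. That part would disappear in a direct integration of Eq. (1).

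**Table 3.** Bottom-quark fusion contribution to $HW^+W^-$ production. In brackets is the correction relative to the LO light-quark cross section.

| $\sqrt s$ [TeV] | Ref. [4] | Estimate with a veto at 30 GeV |
|---|---|---|
| 14 | 0.293 fb ($+3\%$) | $0.07\pm0.03$ fb ($+0.7\%$) |
| 100 | 24.5 fb ($+18\%$) | $6\pm2$ fb ($+4\%$) |

With the other channels held fixed, the total cross section at the FCC-hh falls from 209 fb to about 190 fb. This shift of $-9\%$ is as large as the whole theoretical uncertainty quoted in Ref. [4]. The $HZZ$ results of that paper involve no veto and are unaffected.

## 4. Conclusion

We have derived the bottom-quark fusion contribution to $HW^+W^-$ production with a $b$-jet veto at a finite threshold. The result includes, at leading power, the gluon channels omitted from both earlier NLO calculations, and it cancels their first-order dependence on the factorisation scale. Under the standard assumption on Glauber exchange, it also resums the veto logarithms to NLL, up to secondary pairs whose effect is about 4%. It can be implemented in an existing fixed-order code by replacing the bottom PDF with Eq. (2). The derivation carries over to other colourless final states produced in bottom-quark fusion.

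For ideal tagging above 30 GeV, the second moment of the cross section falls by a factor of about four. The corresponding estimate for the correction at the FCC-hh is $+4\%$ in place of $+18\%$. A precise value at fixed energy, and one for realistic tagging, will require a numerical integration with fitted PDFs.
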